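# Painlevé test and Painlevé property of coupled Gross–Pitaevskii equations with arbitrary quartic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Painlevé problem is solved for any number of coupled one-dimensional Gross–Pitaevskii equations with arbitrary positive masses, an arbitrary real quartic interaction energy, and arbitrary analytic matrix potentials and sources. Passing the Painlevé test, absence of movable branching, and meromorphy in $x$ of all local holomorphic solutions are proved to be equivalent. They hold exactly when the system splits into a linear part and Fordy–Kulish equations in explicitly given external fields. Phase invariance, equality of interacting masses and the Jordan triple identity are all consequences of the test. For an interacting binary mixture only equal masses and equal scattering lengths survive. For spinor condensates of every integer spin $F\ge1$ exactly two sets of coupling ratios survive.

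## 1. Introduction

Coupled Gross–Pitaevskii (GP) equations describe mixtures of Bose–Einstein condensates and condensates with spin. Without the trap they become the coupled non-linear Schrödinger (NLS) equations of optics. Since masses, scattering lengths and external fields can all be varied in experiments, one would like to know exactly which choices give a soliton equation.

A standard criterion is the Painlevé (P) test [1]. Clarkson [2] used it to find the admissible potentials of a single equation. Equations coupled through their densities, without potentials, were tested in [3, 4], in agreement with the result of Zakharov and Schulman [5]. A two-component family with coherent coupling was tested in [6].

Schumayer and Apagyi [7] treated two GP equations with different masses, couplings and potentials, on the branch where both components are singular. They obtained necessary conditions: an infinite sequence of possible relations among the parameters, and potentials containing an arbitrary function of $x$ and $t$. Kanna *et al* [8] found two cases of the spin-1 equations that pass the test. They left open an infinite sequence of further candidates, and the problem for higher spin. Each of these works concerns a special form of the interaction and examines formal series.

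Other criteria have also been studied. Fordy and Kulish [9] attached an NLS system with a Lax pair to every Hermitian symmetric space. Svinolupov [10] characterized cubic systems with higher symmetries by Jordan pairs, and Masaki [11] has recently listed the two-component systems with a fourth conserved quantity. These results assume equal masses, phase invariance and no external field. On the analytic side, Domrin [12, 13] and Shumkin [14] proved that local holomorphic solutions of the scalar and matrix NLS equations are meromorphic in $x$.

Here we fix neither the number of components nor the form of the quartic interaction. We determine all systems that pass the P-test. We then prove that their solutions are meromorphic in $x$, whereas every other system has a multivalued solution. The full statement is the Theorem at the end of section 5. To our knowledge, the Jordan structure has not previously been derived from the P-test.

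The main step is to apply the test in a direction where the interaction energy is extremal on the unit sphere. There all resonances lie between $-1$ and $4$, and the compatibility conditions can be solved by hand for any number of components. The choice is suggested by the use of maximal holomorphic sectional curvature in Kähler geometry [15]. The proof of meromorphy adapts the method of Domrin.

Section 2 sets up the test. Sections 3 and 4 determine the interaction and the external potentials. Section 5 connects the test with actual solutions. Mixtures and spinor condensates are discussed in section 6, and section 7 is a summary.

## 2. Painlevé test

We consider, for $k=1,\dots,N$,

$$
i\hbar\,\partial_t\psi_k=-\frac{\hbar^2}{2m_k}\partial_x^2\psi_k+\frac{\partial\mathcal H}{\partial\psi_k^*}+\sum_l\bigl(U_{kl}\psi_l+\tilde U_{kl}\psi_l^*\bigr)+U_{k0}. \tag{2.1}
$$

Here $m_k>0$, and $\mathcal H$ is any real homogeneous quartic polynomial in $\psi,\psi^*$ with constant coefficients. It need not conserve the number of particles. The complex functions $U_{kl},\tilde U_{kl},U_{k0}$ of $x,t$ describe traps, Rabi and Zeeman terms, gain, loss and driving.

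Let $\Psi\in E=\mathbb R^{2N}$ collect the real and imaginary parts of $\hbar\psi_k/\sqrt{2m_k}$, and put $H=\mathcal H/2$. Then (2.1) becomes

$$
\Psi_{xx}+J\Psi_t=G(\Psi)+V(x,t)\Psi+f(x,t),\qquad G=\nabla H. \tag{2.2}
$$

The real matrix $J$ represents multiplication of the $k$th component by $2im_k/\hbar$. We use only that it is invertible and skew-symmetric for the Euclidean product $\langle\cdot,\cdot\rangle$. We write $G(\Psi)=T(\Psi,\Psi,\Psi)$, where $T$ is trilinear and $\langle T(\cdot,\cdot,\cdot),\cdot\rangle$ is symmetric in all four arguments.

The matrix $V$ and the vector $f$ are real for real $x,t$. We assume them holomorphic in $\Omega\times\Theta$, a product of discs with real centres and possibly infinite radii. Solutions take values in the complexification of $E$, which amounts to treating $\psi$ and $\psi^*$ as independent.

### 2.1. Determination of the leading orders

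We substitute

$$
\Psi=\sum_{j\ge0}\Psi_j(t)\,\phi^{j-1},\qquad \phi=x-\xi(t),\qquad \Psi_0=e\ne0. \tag{2.3}
$$

The leading order gives

$$
G(e)=2e. \tag{2.4}
$$

A non-zero solution of (2.4) is called a *balance*. Some of its components may vanish. Other leading orders need not be examined, because the conditions obtained from (2.3) will prove sufficient.

### 2.2. Recursion relations

A prime denotes $d/dt$. Put $c=\xi'$ and $M=M(e)=3T(e,e,\cdot)$, and let $V_l,f_l$ be the Taylor coefficients of $V,f$ in $\phi$. For $j\ge1$ we obtain

$$
Q(j)\Psi_j=R_j,\qquad Q(j)=(j-1)(j-2)-M, \tag{2.5}
$$

$$
R_j=-J\Psi_{j-2}'+(j-2)cJ\Psi_{j-1}+\!\!\sum_{\substack{k+l+n=j\\ k,l,n<j}}\!\!T(\Psi_k,\Psi_l,\Psi_n)+\sum_{l=0}^{j-2}V_l\Psi_{j-2-l}+f_{j-3}. \tag{2.6}
$$

Terms with a negative index are zero. The resonances are the roots of $\det Q(j)$. We say that (2.2) *passes the P-test* if the usual three requirements hold:

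- **(P1)** At every balance, $M$ is diagonalizable and the resonances are integers.
- **(P2)** Near every balance, the balances form a manifold with tangent space $\ker Q(0)$.
- **(P3)** For all holomorphic germs $\xi(t)$ and balances $e(t)$, every $j\ge1$, and every solution $\Psi_1,\dots,\Psi_{j-1}$ of the preceding relations, $R_j$ lies in the range of $Q(j)$.

Thus each non-negative resonance supplies as many arbitrary functions as its multiplicity. Until the end of section 4 we assume (P1)–(P3).

### 2.3. Resonances

The system will be split into blocks one at a time. Let $E_*\subset E$ be a subspace with $T(E_*,E_*^\perp,E)=0$ on which $H$ is not identically zero. At the first step $E_*=E$.

The substitution $\Psi\to\kappa\Psi$, with $\kappa\neq0$ real or imaginary, multiplies $H$ by $\kappa^2$ and $f$ by $1/\kappa$. It does not affect the test, and the reality of $f$ will not be needed. We may therefore assume that the maximum of $4H$ on the real unit sphere of $E_*$ is $2$. Let $S$ be a connected component of the set where it is attained.

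For $e\in S$ the Lagrange condition is (2.4), so $e$ is a balance and $Me=6e$. The second-order condition gives $M\le2$ on $e^\perp\cap E_*$, and $M=0$ on $E_*^\perp$. By (P1) the eigenvalues of the symmetric matrix $M$ belong to $\{0,2,6,12,\dots\}$. Hence there is an orthogonal decomposition

$$
E=\mathbb Re\oplus X_e\oplus Y_e,\qquad M=6,\ 2,\ 0\ \text{ on the three summands}. \tag{2.7}
$$

The corresponding resonances are $\{-1,4\}$, $\{0,3\}$ and $\{1,2\}$. We write $P_X,P_Y$ for the projectors onto $X_e,Y_e$, and $M^{-1}$ for the inverse of $M$ on $C_e=\mathbb Re\oplus X_e$.

The manifold in (P2) is invariant under complex conjugation. Its real points near $e$ therefore form a real analytic manifold with tangent space $X_e$. They lie in $E_*$, because their $E_*^\perp$ component is a small solution of (2.4) and so is zero. Their length is constant, because eigenvectors of $M$ for the eigenvalues $2$ and $6$ are orthogonal. By (2.4) they are all maximizers.

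Thus $S$ is a compact connected real analytic manifold with tangent spaces $X_e$, and the cone $\hat S=\mathbb R_{>0}S$ has tangent spaces $C_e$. Put

$$
W=\operatorname{span}S,\qquad Z=W^\perp .
$$

Then $C_e\subset W$ and $Z\subset Y_e$ for all $e\in S$. Since $S$ is connected and a spectrum is finite, we also have:

**(∗)** *A linear operator for which every $e\in S$ is an eigenvector is a scalar on $W$.*

### 2.4. Compatibility conditions

We apply (P3) to real analytic functions $\xi(t)$ and $e(t)\in S$. At any real point $(x,t)$, the values of $c$, $c'$, $e\in S$ and $e'\in X_e$ can be prescribed freely.

#### 2.4.1. Resonances $j=1$ and $j=2$

We have $R_1=-cJe$, and $Je$ is orthogonal to $e$. Hence

$$
Je\in X_e,\qquad \Psi_1=\tfrac12cJe+a, \tag{2.8}
$$

with $a\in Y_e$ arbitrary. At the next order

$$
R_2=-Je'+3T(e,\Psi_1,\Psi_1)+Ve,
$$

and the condition is $P_YR_2=0$. Taking $c=0$ and varying $e'$ and $a$, we find

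$$
JC_e\subset C_e,\qquad P_YT(e,Y_e,Y_e)=0,\qquad Ve\in C_e. \tag{2.9}
$$

Being skew, $J$ also preserves $Y_e$. The solution is $\Psi_2=b-M^{-1}R_2$, with $b\in Y_e$ arbitrary.

#### 2.4.2. Resonance $j=3$

The condition is $P_XR_3=0$, where

$$
R_3=-J\Psi_1'+cJ\Psi_2+6T(e,\Psi_1,\Psi_2)+G(\Psi_1)+V\Psi_1+V_xe+f. \tag{2.10}
$$

The quantity $c'$ enters only through $-\frac12c'J^2e$. Since $J^2e\in C_e$, it follows that

$$
J^2e\in\mathbb Re. \tag{2.11}
$$

Now let $\xi,e,a$ be constant. The dependence on $b$ gives $P_XT(e,a,b)=0$. Also $3\langle T(e,a,b),e\rangle=\langle Ma,b\rangle=0$. Together with (2.9) this yields

$$
T(e,Y_e,Y_e)=0. \tag{2.12}
$$

For $b=0$ we then have $\Psi_2=-M^{-1}Ve$. The part of (2.10) cubic in $a$ gives $P_XG(a)=0$, and $G(a)\perp e$ by (2.12). Therefore

$$
T(Y_e,Y_e,Y_e)\subset Y_e. \tag{2.13}
$$

The parts of degree one and zero in $a$ give

$$
P_X\bigl(Va-6T(e,a,M^{-1}Ve)\bigr)=0,\qquad P_X(V_xe+f)=0. \tag{2.14}
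$$

The resonance $j=4$ is needed only for the potentials, and is treated in section 4.2.

## 3. Possible forms of the interaction

### 3.1. Masses and decoupling

By (2.8), $J$ preserves $W$, and hence $Z$. By (2.11) and (∗),

$$
J=\mu I\ \text{ on } W,\qquad \mu>0,\qquad I^2=-1. \tag{3.1}
$$

So all fields in $W$ have the same mass. We regard $W$ as a complex space with imaginary unit $I$. Its Hermitian product $(u|v)$ is linear in $u$ and has real part $\langle u,v\rangle$.

Let $z\in Z$. Then $T(e,e,z)=0$ for all $e\in S$. Differentiation along $S$ gives $T(e,X_e,z)=0$, and (2.12) gives $T(e,Y_e,z)=0$. Since $S$ spans $W$,

$$
T(W,Z,E)=0. \tag{3.2}
$$

Thus $W$ and $Z$ do not interact, and the construction can be repeated with $E_*\cap Z$ in place of $E_*$.

### 3.2. Phase invariance

We claim:

**(∗∗)** *An orthogonal map of $W$ that preserves $S$ preserves $T$ on $W$.*

Indeed, by (2.7) the operator $T(e,e,\cdot)$ is determined by $e$ and the tangent space of $S$. Its derivatives along $S$ determine $T(e,X_e,\cdot)$. The remaining components of $T(e,\cdot,\cdot)$ vanish by (2.12). Hence the submanifold $S$ determines $T$ on $W$, which proves the claim.

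By (2.8) the vector field $Ie$ is tangent to $S$, so the phase rotations $\exp(sI)$ preserve $S$. In particular $S=-S$. By (∗∗) they also preserve $H$ on $W$. Consequently

$$
G(u)=\{u,u,u\},\qquad 3T(u,v,w)=\{u,v,w\}+\{v,w,u\}+\{w,u,v\}
$$

on $W$, where $\{u,v,w\}$ is complex linear and symmetric in $u,w$ and antilinear in $v$. The expression $(\{u,v,w\}|y)$ is a Hermitian form on the symmetric square of $W$, evaluated on the products $uw$ and $vy$. We write $D(u,v)w=\{u,v,w\}$.

### 3.3. The Jordan identity

Fix $e\in S$ and split $W$ into the complex subspaces

$$
W^{(2)}=\mathbb Ce,\qquad W^{(1)}=C_e\ominus\mathbb Ce,\qquad W^{(0)}=Y_e\cap W.
$$

We have $My=2\{e,e,y\}+\{e,y,e\}$. Comparing the linear and antilinear parts with (2.7) gives

$$
D(e,e)=k\ \text{ on }W^{(k)},\qquad \{u,y,u\}=2(u|y)u\quad(u\in\hat S,\ y\in W). \tag{3.3}
$$

The second identity is obtained first for $u\in S$ and then by scaling. Separating linear and antilinear parts in (2.12) and (2.13) gives

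$$
\{e,W^{(0)},W^{(0)}\}=0,\qquad \{W^{(0)},W^{(0)},W^{(0)}\}\subset W^{(0)}. \tag{3.4}
$$

The tangent spaces of $\hat S$ are complex by (2.9), so $\hat S$ is a complex submanifold of $W$. Near $e$ it is the graph of a holomorphic map from an open subset of $C_e$ to $W^{(0)}$. For each $\tau\in W^{(1)}$ it therefore contains a curve

$$
u=e+s\tau+s^2\zeta+O(s^3),\qquad \zeta\in W^{(0)}.
$$

Insert this curve in (3.3). The order $s$, and the order $s^2$ with $y=a\in W^{(0)}$, give respectively

$$
\{e,y,\tau\}=(e|y)\tau+(\tau|y)e,\qquad \{\tau,a,\tau\}=2(\zeta|a)e, \tag{3.5}
$$

where (3.4) was used in the second formula.

The symmetric square of $W$ has six summands $W^{(k)}W^{(l)}$. We label them $22,21,11,20,10,00$ and give them the weights $k+l$. Summands of different weights are orthogonal for the Hermitian form of section 3.2:

- $22$ is orthogonal to all the others by (3.3);
- $21$ is orthogonal to all the others by the first formula in (3.5);
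- $11$ is orthogonal to $10$ and $00$ by the second formula in (3.5);
- $20$ is orthogonal to $10$ and $00$, and $00$ is orthogonal to $10$, by (3.4).

Therefore $\{W^{(k)},W^{(l)},W^{(n)}\}\subset W^{(k-l+n)}$, where spaces with an index other than $0,1,2$ are zero. In view of (3.3), this says that the Jordan identity

$$
[D(u,v),D(w,y)]=D(\{u,v,w\},y)-D(w,\{v,u,y\}) \tag{3.6}
$$

holds for all $w,y\in W$ whenever $u=v\in\hat S$.

Both sides of (3.6) are holomorphic in $u$ and antiholomorphic in $v$. They agree on the diagonal of $\hat S\times\hat S$, and $\hat S$ is a connected complex manifold. Hence they agree on all of $\hat S\times\hat S$, and by linearity for all $u,v\in W$. The same argument gives

$$
\operatorname{tr}D(u,v)=\bigl(2+\dim_{\mathbb C}W^{(1)}\bigr)(u|v). \tag{3.7}
$$

Equations (3.6) and (3.7) state that $W$ is a *positive Hermitian Jordan triple*. Such a triple is an orthogonal sum of simple ideals [16]. If $e\in S$ has a non-zero component $y$ in one ideal, then (3.3) shows that $e$ lies in that ideal. As $S$ is connected and spans $W$, the triple is simple.

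The simple positive Hermitian Jordan triples correspond to the irreducible bounded symmetric domains [16]. Up to a positive factor, $\{u,u,u\}$ is one of the following:

- $uu^\dagger u$ on rectangular, symmetric or antisymmetric complex matrices, including the Manakov term $|u|^2u$;
- $2|u|^2u-(u\cdot u)u^*$ on $\mathbb C^n$, $n\ge3$;
- one of two exceptional products, in dimensions $16$ and $27$.

In summary, after the scaling of section 2.3 is undone, the interaction on $W$ is one of these with either sign. They are the non-linearities of the Fordy–Kulish equations [9].

## 4. Possible forms of the external potentials

### 4.1. Conditions arising from $j=2$ and $j=3$

By (2.9), $VW\subset W$. For $a\in Z$, equations (2.14) and (3.2) give $P_XVa=0$. The vectors $Je\in X_e$ span $W$, so $VZ\subset Z$.

Apply the second condition in (2.14) at $e$ and at $-e$. This gives $P_Xf=0$ and $P_XV_xe=0$. The first equation shows that $f$ has no component in $W$. The second, with (2.9) and (∗), shows that $V_x$ is a real scalar on $W$.

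Next take $e$ and $c$ constant and $a=b=0$, and put $w=M^{-1}Ve$. Differentiating the phase invariance of $G$ gives $6T(e,Je,w)=[J,M]w$. The coefficient of the first power of $c$ in (2.10) is therefore

$$
-Jw-3T(e,Je,w)+\tfrac12VJe=\tfrac12(M-2)Jw+\tfrac12[V,J]e .
$$

It follows that $P_X[V,J]e=0$. Moreover $[V,J]e\in C_e$, by (2.9) applied at $e$ and at $Ie\in S$, since $C_{Ie}=C_e$. By (∗) the commutator is a real scalar on $W$, and it vanishes because its trace is zero.

Thus $V$ is complex linear on $W$, and we can write

$$
V|_W=U(x,t)+B(t)+I\,\Gamma(t), \tag{4.1}
$$

with $U$ a real scalar and $B,\Gamma$ Hermitian.

### 4.2. Conditions arising from $j=4$

Take $\xi$ constant and $a=0$, leaving $e(t)$ and $b(t)$ arbitrary. Then $\Psi_1=0$, $M\Psi_2=Je'-Ve$, and

$$
R_4=-J\Psi_2'+3T(e,\Psi_2,\Psi_2)+V\Psi_2+\tfrac12V_{xx}e+f_x .
$$

Since $3\langle T(e,\Psi_2,\Psi_2),e\rangle=\langle Je'-Ve,\Psi_2\rangle$, the condition $\langle R_4,e\rangle=0$ reads

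$$
\langle Je,\Psi_2\rangle'-2\langle I\Gamma e,\Psi_2\rangle+\tfrac12U_{xx}=0. \tag{4.2}
$$

The arbitrary vector $b$ contributes only to the middle term, so $I\Gamma e\perp Y_e$. As $I\Gamma$ is skew, $I\Gamma e\in X_e$.

For $\tau\in X_e$ we have $\langle\tau,\Psi_2\rangle=\frac12\langle\tau,Je'-Ve\rangle$. In particular $\langle Je,\Psi_2\rangle=-\frac12\mu\langle e,\Gamma e\rangle$, and (4.2) becomes

$$
U_{xx}=4\mu\langle\Gamma e,e'\rangle+\mu\langle e,\Gamma'e\rangle-2\langle I\Gamma e,Ve\rangle. \tag{4.3}
$$

Here $e'\in X_e$ is arbitrary and $\Gamma e\in C_e$, so $\Gamma e\in\mathbb Re$. By (∗), $\Gamma$ is a scalar $\beta(t)$, and (4.3) reduces to $U_{xx}=\mu\beta'-2\beta^2$.

Finally, (2.9) now gives $Be\in C_e$, hence $IBe\in X_e$. The unitary maps $\exp(sIB)$ therefore preserve $S$. By (∗∗) they preserve the triple product.

We repeat the construction until $H$ vanishes on the remaining subspace. In summary, a system that passes the P-test has the following form.

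**Normal form.** *Equation (2.2) splits into independent equations on the summands of a constant orthogonal decomposition $E=W_0\oplus W_1\oplus\dots\oplus W_n$. On $W_0$, which may be zero, $G=0$ and $V,f$ are unrestricted. Each of the other summands is a simple positive Hermitian Jordan triple, with trace form proportional to the scalar product, and carries an equation*

$$
i\mu u_t+u_{xx}=\pm\{u,u,u\}+\Bigl[\bigl(\tfrac12\mu\beta'-\beta^2\bigr)x^2+\gamma x+i\beta+B\Bigr]u. \tag{4.4}
$$

*Here $\mu>0$, the functions $\beta(t),\gamma(t)$ are real, and $B(t)$ is a Hermitian operator such that $\exp(isB)$ preserves the triple product for all real $s$. All these data, and the sign, may differ from block to block.*

## 5. Painlevé property

We now show that the normal form implies meromorphy, and that single-valuedness implies (P1)–(P3).

### 5.1. The linear block and the removal of the potentials

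On $W_0$ we solve $\Psi_{xx}=-J\Psi_t+V\Psi+f$ by successive approximation, starting from the Cauchy data at $x=x_0$. The $k$th term involves $2k$ integrations in $x$ and at most $k$ derivatives in $t$. By Cauchy's estimates it is $O(C^kk^k/(2k)!)$ on compact sets. Every local solution therefore extends holomorphically to all $x\in\Omega$.

In (4.4) we rescale time so that $\mu=1$. We then apply a lens transformation and a unitary rotation of the familiar kind (compare [2, 17]):

$$
u=\ell\,e^{i\chi}\,\mathcal R\,\hat u(\ell x+\eta,\ s),\qquad \chi=-\tfrac12\beta x^2+\chi_1x+\chi_0,
$$

$$
\ell'=2\beta\ell,\quad s'=\ell^2,\quad \chi_1'=2\beta\chi_1-\gamma,\quad \chi_0'=-\chi_1^2,\quad \eta'=-2\ell\chi_1,\quad i\mathcal R'=B\mathcal R .
$$

At some real initial time we take $\ell=1$, $\mathcal R=1$ and the other functions zero. Then $\mathcal R(t)$ preserves the triple product, and substitution shows that $\hat u$ solves (4.4) without potential. After complexification the transformation is entire in $x$ and invertible near every $t_0\in\Theta$.

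By the Tits–Kantor–Koecher construction [16], the triple and its conjugate are the parts $\mathfrak g_{\pm1}$ of a semisimple Lie algebra $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with triple product $[[\cdot,\cdot],\cdot]$. There is an element $A$ with $\operatorname{ad}A=k$ on $\mathfrak g_k$. We use the adjoint representation, so $A$ is a diagonalizable matrix.

Absorb the sign in the conjugate field, and rename the new space variable $x$ and the variable $is$ as $t$. The complexified equations are

$$
q_t=q_{xx}-[[q,r],q],\qquad -r_t=r_{xx}-[[r,q],r],\qquad q\in\mathfrak g_1,\ r\in\mathfrak g_{-1}. \tag{5.1}
$$

With $p=q+r$ they take the form $L_t-K_x+[L,K]=0$ [9], where

$$
L=zA+p,\qquad K=z^2A+zp+[A,p_x]-[q,r].
$$

### 5.2. Meromorphic continuation

Let $p$ be a solution holomorphic near the origin. We prove that it is meromorphic on $\mathbb C\times\{|t|<\delta\}$ for some $\delta>0$. For the matrix equations this is known [13, 14]. The following version of the method of [12] treats all the triples together.

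*Step 1: a formal wave function with controlled growth.* Put $\Sigma=\exp((r-q)/z)\exp(-p_x/z^2)$. Using $[A,r-q]=-p$ and $[p,r-q]=2[q,r]$, one finds

$$
\Sigma^{-1}K\Sigma-\Sigma^{-1}\Sigma_t=z^2A+\tilde K,\qquad \tilde K=\sum_{k\ge1}\tilde K_kz^{-k}.
$$

The series converges for all $z\neq0$, so the $\tilde K_k$ are uniformly bounded on a small bidisc $|x|,|t|\le\delta_0$.

Let the superscripts $\mathrm d$ and $\mathrm o$ denote the components of a matrix in the kernel and the range of $\operatorname{ad}A$. Define a formal series $\tilde m=1+\sum_{k\ge1}\tilde m_kz^{-k}$ by iterating

$$
\tilde m=1+\int_0^t(\tilde K\tilde m)^{\mathrm d}\,dt+z^{-2}(\operatorname{ad}A)^{-1}(\tilde m_t-\tilde K\tilde m)^{\mathrm o}.
$$

It satisfies $\tilde m_t=z^2[A,\tilde m]+\tilde K\tilde m$.

The operator being iterated has the form $\sum_{k\ge1}z^{-k}O_k+z^{-2}O\partial_t$, where $O_k$ and $O$ are uniformly bounded in the supremum norm on each disc $|t|\le\delta'\le\delta_0$. Thus $\tilde m_k$ is a sum of at most $3^k$ products, each with at most $k$ factors and $\nu\le k/2$ derivatives. Shrinking the radius $\nu$ times by $\delta_0/(2\nu)$, Cauchy's estimates bound the effect of the derivatives by $(2\nu/\delta_0)^\nu$. Hence $|\tilde m_k(0,0)|\le C^k\sqrt{k!}$.

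The series $w=\Sigma\tilde m$ solves $w_t=Kw-z^2wA$. By the zero-curvature equation, $\tilde L=w^{-1}(Lw-w_x)$ satisfies $\tilde L_t=z^2[A,\tilde L]$. Comparing highest powers of $z$ shows that $\tilde L^{\mathrm o}=0$, and then $\tilde L_t=0$. The coefficient of $z^0$ in $\tilde L$ is $p+[A,w_1]$. It lies in the range of $\operatorname{ad}A$, so it vanishes, and $\tilde L=zA+O(1/z)$.

Let $d$ solve $d_x=(\tilde L-zA)d$ with $d=1$ at $x=0$. It commutes with $A$ and does not depend on $t$. Then $m=wd=1+O(1/z)$ satisfies

$$
m_x=Lm-zmA,\qquad m_t=Km-z^2mA,\qquad p=[m_1,A]. \tag{5.2}
$$

Put $h=m(0,0,z)$. Bounds of the form $C^k\sqrt{k!}$ survive multiplication and inversion of series, because $k!\,l!\le(k+l)!$. So for some $\Lambda>0$ the coefficients of $z^{-k}$ in $h^{\pm1}$ are bounded by $\Lambda^k\sqrt{k!}$.

*Step 2: a linear equation.* We work with formal power series in $x,t$ whose coefficients are formal Laurent series in $1/z$. The subscripts $+$ and $-$ select the non-negative and the negative powers of $z$.

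Put $g=\exp((xz+tz^2)A)$ and $n=(mg)_-$. From $m=ng^{-1}+(mg)_+g^{-1}$ we get

$$
m=1+(ng^{-1})_-,\qquad (mg)_+=g-(ng^{-1})_+\,g. \tag{5.3}
$$

By (5.2), $mgh^{-1}$ solves both equations of the Lax pair and equals $1$ at the origin. Its Taylor coefficients are therefore polynomials in $z$, that is, $(mgh^{-1})_-=0$. With (5.3) this becomes

$$
n-\mathcal Kn=-(gh^{-1})_-\,h,\qquad \mathcal Kn=\bigl((ng^{-1})_+\,g\,h^{-1}\bigr)_-\,h. \tag{5.4}
$$

Since $\mathcal K=0$ at $x=t=0$, equation (5.4) determines the Taylor coefficients of $n$ uniquely.

*Step 3: the Fredholm alternative.* Let $\mathcal B$ be the Banach space of series $\sum_{k\ge1}n_kz^{-k}$ with norm $\sup_k|n_k|/((2\Lambda)^k\sqrt{k!})$. Put $\rho=1/(8\Lambda)$.

For $|t|<\delta$ we have $|g^{\pm1}|\le C\exp(2\delta|A||z|^2)$. Here and below $C$ is locally uniform in $x\in\mathbb C$. By Cauchy's estimates, if $\delta$ is small in terms of $\rho$ and $A$, the coefficients of $z^k$ in $g^{\pm1}$ are at most $C\rho^k/\sqrt{k!}$.

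Let $\|n\|\le1$. Using $k!\,l!\le(k+l)!\le2^{k+l}k!\,l!$ and summing geometric series, we obtain in turn:

| Series | Bound on the $k$th coefficient |
|---|---|
| $(ng^{-1})_+$ | $C\rho^k/\sqrt{k!}$ |
| $(ng^{-1})_+\,g$ | $C(2\rho)^k/\sqrt{k!}$ |
| $((ng^{-1})_+\,gh^{-1})_-$ | $C(\sqrt2\Lambda)^k\sqrt{k!}$ |
| $\mathcal Kn$ | $C(\sqrt2\Lambda)^k\sqrt{k!}$ |

Since $\sqrt2<2$, the operator $\mathcal K$ is a norm limit of its finite-rank truncations, and so is compact on $\mathcal B$. All sums converge locally uniformly, so $\mathcal K$ is holomorphic on $\mathbb C\times\{|t|<\delta\}$. The same estimates show that the right side of (5.4) is a holomorphic function with values in $\mathcal B$.

The operator $1-\mathcal K$ is invertible at the origin. By the analytic Fredholm theorem, (5.4) has a solution meromorphic on the whole domain. After decreasing $\delta$ it is regular on $x=0$, so its polar set contains no line $t=\mathrm{const}$.

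Termwise differentiation and the uniqueness in Step 2 show that the Taylor series of this solution is the formal series $n$. The sum $m_1=\sum_{k\ge1}n_k(g^{-1})_{k-1}$ defines a bounded linear map on $\mathcal B$, holomorphic in $x,t$. Hence $p=[m_1,A]$ extends meromorphically, as claimed.

### 5.3. Necessity of the test

Assume that (2.2) has no branching, in the sense of statement (ii) of the Theorem below. We derive (P1)–(P3) by Painlevé's small-parameter method [18]. With $x=\xi(t)+\varepsilon y$ and $\Phi=\varepsilon\Psi$, equation (2.2) becomes

$$
\Phi_{yy}=G(\Phi)+\varepsilon cJ\Phi_y-\varepsilon^2J\Phi_t+\varepsilon^2V\Phi+\varepsilon^3f. \tag{5.5}
$$

Let $\Phi^0$ be a solution of $\Phi_{yy}=G(\Phi)$ that can be continued once round the circle $|y|=1$. Prescribe Cauchy data for (5.5) at $y=1$ that are holomorphic near $(t,\varepsilon)=(t_0,0)$ and equal those of $\Phi^0$ at that point. We claim that the solution can be continued round the circle, holomorphically in $(t,\varepsilon)$ near $(t_0,0)$.

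Suppose it has reached a point $y_*$. For some small $\delta$, its Cauchy data there are bounded by $1+\max(|\Phi^0|+|\Phi^0_y|)$ on $|t-t_0|,|\varepsilon|\le\delta$. In the variables $(t-t_0)/\delta$ and $\varepsilon/\delta$, the coefficients of (5.5) are bounded independently of $\delta$, because the time derivative carries the factor $\varepsilon^2$. The majorant proof of the Cauchy–Kovalevskaya theorem then gives a step in $y$ whose length is independent of $\delta$ and $y_*$. Finitely many steps complete the circle.

By assumption this solution is single-valued for small $\varepsilon\ne0$. So are all its Taylor coefficients in $\varepsilon$, including $\Phi^0$.

*Proof of (P1).* All solutions of $\Phi_{yy}=G(\Phi)$ near $e/y$ are single-valued along the circle. Hence so are all solutions of the variational equation $\zeta_{yy}=M\zeta/y^2$. In this Euler system a non-integer resonance gives a branched power, and a Jordan block gives a logarithm. This proves (P1).

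For $v\in\ker Q(j)$ we have $(\partial_y^2-M/y^2)(v\,y^{j-1}\log y)=(2j-3)\,v\,y^{j-3}$. Therefore, for integer $j$, the equation

$$
\zeta_{yy}-M\zeta/y^2=R\,y^{j-3} \tag{5.6}
$$

has a single-valued solution only if $R$ is in the range of $Q(j)$.

*Proof of (P2).* For small $v\in\ker Q(0)$, the implicit function theorem gives a unique nearby point $\tilde e(v)\in e+v+\operatorname{ran}Q(0)$ such that

$$
\omega(v)=G(\tilde e(v))-2\tilde e(v)\in\ker Q(0).
$$

The balances near $e$ correspond to the zeros of $\omega$. If $\omega\not\equiv0$, then $\omega(sv)=s^kR+O(s^{k+1})$ for some $v$, some $k\ge1$ and some $R\ne0$ in $\ker Q(0)$. The solution of $\Phi_{yy}=G(\Phi)$ with the Cauchy data of $\tilde e(sv)/y$ equals $\tilde e(sv)/y+s^k\zeta+O(s^{k+1})$, where $\zeta$ solves (5.6) with $j=0$. It is not single-valued. Hence $\omega\equiv0$, which is (P2).

*Proof of (P3).* The truncated series $\sum_{k<j}\varepsilon^k\Psi_k(t)y^{k-1}$ satisfies (5.5) up to the defect $\varepsilon^jR_jy^{j-3}+O(\varepsilon^{j+1})$. The exact solution with the same Cauchy data differs from it by $\varepsilon^j\zeta+O(\varepsilon^{j+1})$, where $\zeta$ solves (5.6) with $R=R_j$. Since $\zeta$ is single-valued, (P3) follows.

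We can now collect the results.

**Theorem.** *For equations (2.1), written as (2.2), the following statements are equivalent.*

*(i) The system passes the P-test.*

*(ii) Whenever a germ of a holomorphic solution can be continued along a closed path in $\Omega\times\{t_0\}$, with $t_0\in\Theta$, it returns to the same germ.*

*(iii) Every solution holomorphic near a point $(x_0,t_0)\in\Omega\times\Theta$ extends meromorphically to $\Omega\times\Theta'$, for some neighbourhood $\Theta'$ of $t_0$.*

*(iv) The system has the normal form of section 4.*

Sections 2–4 prove (i)⇒(iv), and sections 5.1 and 5.2 prove (iv)⇒(iii). The identity theorem gives (iii)⇒(ii), and the present subsection gives (ii)⇒(i). ∎

## 6. Discussion of the results

A connected group of orthogonal symmetries of $H$ preserves each component $S$ chosen in section 2.3. It therefore preserves every block of the normal form. We use this in the applications.

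### 6.1. Mixtures coupled through their densities

The $N$-component version of the system in [7] is

$$
iu_{k,t}+\lambda_ku_{k,xx}-\sum_lT_{kl}|u_l|^2u_k=V_ku_k+V_{k0},\qquad \lambda_k=\frac{\hbar}{2m_k}. \tag{6.1}
$$

The symmetry $a_{kl}=a_{lk}$ of the scattering lengths gives $N_kT_{kl}=N_lT_{lk}$, where $N_k>0$ are the particle numbers. Hence $\psi_k=\sqrt{N_k}\,u_k$ satisfies (2.1). For two components such weights exist whenever $T_{12}T_{21}>0$.

Suppose that $N\ge2$, that the non-zero couplings connect all the components, and that (6.1) passes the test. Each block is invariant under separate phase rotations of the components, so it is spanned by some of them. There is thus only one block, and (3.1) makes all the masses equal.

In normalized variables $\{e,y,e\}_k=e_k\sum_lh_{kl}e_ly_l^*$, where the symmetric matrix $h_{kl}$ is proportional to $T_{kl}/N_l$. The connected complex manifold $\hat S$ spans the whole space, so it contains a point with no zero coordinate. At that point (3.3) gives $h_{kl}=2$ for all $k,l$. This is the Manakov interaction, for which every Hermitian $B$ is allowed.

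In summary, *the connected system (6.1) has the properties (i)–(iii) if and only if*

$$
\lambda_k=\lambda,\qquad T_{kl}\ \text{is independent of }k,\qquad V_{k0}=0, \tag{6.2}
$$

$$
V_k=\frac1\lambda\Bigl(\frac12\beta'-\beta^2\Bigr)x^2+\gamma(t)x+b_k(t)+i\beta(t), \tag{6.3}
$$

*with real functions $\beta,\gamma,b_k$.* The potentials of the components can differ only by real functions of time.

### 6.2. Comparison with the two-component conditions

For $\Delta=T_{11}T_{22}-T_{12}T_{21}\ne0$, the necessary condition of [7] is

$$
\frac{2T_{11}T_{22}-(\lambda_2/\lambda_1)T_{11}T_{12}-(\lambda_1/\lambda_2)T_{21}T_{22}}{\Delta}=\frac{(2m+1)^2+7}{16},\qquad m=0,1,2,\dots
$$

Condition (6.2) forces $\Delta=0$, the case set aside there. Consequently every member of this sequence with $T_{12}T_{21}>0$ has multivalued solutions, whatever the potentials. By (6.3), no arbitrary function of $x$ and $t$ survives in the potentials of an interacting mixture.

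The rubidium ratios $a_{11}:a_{12}:a_{22}=1.03:1:0.97$ satisfy the displayed relation with $m=2$ [7]. Their failure can be seen directly. On the branch where only the first component has a pole at leading order, the second has resonances given by

$$
(j-1)(j-2)=2a_{12}/a_{11}=200/103,
$$

and these are not integers. This has no bearing on the observed stability of such condensates, which does not require the Painlevé property.

### 6.3. Spinor condensates

For atoms of integer spin $F\ge1$ we have $N=2F+1$ and

$$
\mathcal H=\tfrac12\sum_{k=0,2,\dots,2F}g_k\,\|\Pi_k(\psi\otimes\psi)\|^2,
$$

where $\Pi_k$ projects onto total spin $k$. Suppose that $\mathcal H\neq0$ and that the test is passed. Spin rotations and phase rotations together act irreducibly, so there is a single block.

The spin operators span an $\mathfrak{sl}_2$ acting irreducibly on this block. It lies in the semisimple part of the complexified automorphism algebra of the triple. The possible algebras and modules are as follows [16].

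- For the matrix triples the modules are $\mathbb C^p\otimes\mathbb C^q$ of $\mathfrak{sl}_p\oplus\mathfrak{sl}_q$, and $\bigwedge^2\mathbb C^n$ or $\operatorname{Sym}^2\mathbb C^n$ of $\mathfrak{sl}_n$. By the Clebsch–Gordan rule, irreducibility requires $\min(p,q)=1$, $n\le3$ and $n\le2$ respectively. These give the Manakov triple or the next triple with $n=3$.
- For $2|u|^2u-(u\cdot u)u^*$ the algebra is $\mathfrak{so}_n$. The form $u\cdot u$ is then rotation invariant, so $|\psi\cdot\psi|^2=(2F+1)\|\Pi_0(\psi\otimes\psi)\|^2$.
- Dimension $16$ is excluded because it is even.
- In dimension $27$ the algebra is $\mathfrak e_6$. The neutral element of an $\mathfrak{sl}_2$ is conjugate to one on which every simple root takes a value $0$, $1$ or $2$ [19]. The highest weight of the module has height $8$, so the eigenvalues are at most $16$. Irreducibility would require the eigenvalue $26$.

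Thus $\mathcal H$ is proportional to $|\psi|^4$ or to $2|\psi|^4-|\psi\cdot\psi|^2$, and both choices have the normal form. In summary, *without external fields the spin-$F$ equations have the properties (i)–(iii) if and only if*

$$
g_2=g_4=\dots=g_{2F}=g\qquad\text{and}\qquad g_0=g\ \text{ or }\ g_0=-\tfrac12(2F-1)g. \tag{6.4}
$$

Both models are known to have Lax pairs [9, 20, 21]. For $F=1$ they are the two cases found in [8], and (6.4) excludes all the candidates left open there. By (4.4), both models allow a uniform time-dependent linear Zeeman term, and neither allows a magnetic field gradient.

### 6.4. Limits of the result

The extremal argument needs a positive definite kinetic energy and an interaction derived from a real energy function. The Theorem therefore does not cover indefinite or non-reciprocal systems, such as those with $T_{12}T_{21}<0$ or some of those listed in [11]. Quadratic non-linearities and couplings that depend on $x$ or $t$ are also outside its scope.

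## 7. Summary

For coupled GP equations with any number of components, any positive masses and any real quartic interaction, the P-test is necessary and sufficient for all local holomorphic solutions to be meromorphic in $x$. At an extremum of the interaction energy, the resonances $j=0,1,2,3$ force equal masses, phase invariance and the Jordan identity on each interacting block. The resonances $j=2,3,4$ then fix the external fields in the form (4.4).

The necessary conditions previously known for binary mixtures are thereby replaced by the exact criterion (6.2)–(6.3). The corresponding problem for spinor condensates is settled for every integer spin by (6.4).
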